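\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\tp}{\mathrm{temp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cW}{\mathcal W}
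\newcommand{\cM}{\mathcal M}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title[The smooth spectrum of hook-type models]{The smooth spectrum of generalised Whittaker models of hook type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gan and Wang showed that the irreducible quotients of a hook-type generalised Whittaker model of a split $p$-adic orthogonal or symplectic group are theta lifts, and that the lifts of generic representations are among them. We determine all the irreducible quotients, for every form of the orthogonal, symplectic, metaplectic and unitary groups. Unless the model is compact, there is exactly one further family. In the split case, the quotients are indexed by the irreducible components of certain fixed-point varieties on the dual side. We also determine which quotients are of Arthur type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
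\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over a non-Archimedean local field $F$ of characteristic $0$. The duality of Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV} pairs a hyperspherical $G$-variety $\cM$ with a hyperspherical $G^\vee$-variety $\cM^\vee$, and predicts that $\cM^\vee$ governs the spectrum of the quantization of $\cM$. For smooth representations this prediction is only approximate, because there are irreducible quotients which the $L^2$-theory does not see. In this paper we find all of them for the generalised Whittaker models of hook type, and show that $\cM^\vee$ accounts for them too.

\subsection{Hook-type models and \cite{GW}}\label{ss:models}
Let $G=G(V)$ be an orthogonal, symplectic, metaplectic or unitary group, and let $V=V_\psi\oplus V_0$. A nilpotent element which has one Jordan block on $V_\psi$ and vanishes on $V_0$ defines an orbit $\gamma$ of hook type, a unipotent subgroup $U$, and a character or oscillator representation $\omega_\gamma$ of $U$. With $H=G(V_0)$, the model is
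\[ \cW_t=\ind_{HU}^G(\varrho\otimes\omega_\gamma). \]
Here $\varrho$ is an even or odd Weil representation if $G$ is symplectic, a character if $G$ is unitary, and trivial otherwise. Gomez and Zhu \cite{GZ} obtain $\cW_t$ from the Weil representation of a dual pair $(G,G')$ by taking Whittaker coinvariants for the quasi-split group $G'$. The half-integer $t$, defined in \eqref{eq:level}, measures the relative size of $G$ and $G'$, and we write $\theta_t$ for the small theta lift.

Gan and Wang \cite{GW} study the following three families, in which all groups are split and $t\ge1$. The last column gives the group receiving the L-parameters of $G'$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
G&G'&H&t&X^\vee\\ \hline
\O_{2k}&\Sp_{2r}&\O_{2t+1}&k-r&\SO_{2r+1}\\
\O_{2k+1}&\Mp_{2r}&\O_{2t+1}&k-r+\frac12&\Sp_{2r}\\
\Sp_{2k}&\O_{2r}&\Sp_{2t}&k-r+1&\O_{2r}
\end{array}
\end{equation}
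(Their model for $\Sp_{2k}$ is the sum of the even and the odd one.) Their main results \cite[Theorems 7.2 and 7.6]{GW} are two inclusions: every irreducible quotient of $\cW_t$ is the theta lift of \emph{some} irreducible representation of $G'$, and every non-zero lift of a \emph{generic} representation is a quotient. The inclusions do not meet, because a big theta lift can have a generic constituent which is not its irreducible quotient.

\subsection{The results of this paper}
Call the model \emph{compact} if $H$ is compact or $\varrho$ is an odd Weil representation of $\Mp_2$. In \eqref{eq:table} the only compact model is the odd one for $\Sp_{2k}$ with $t=1$. Let $\nu$ be the normalised absolute value.

\begin{mainthm}\label{thm:A}
\begin{enumerate}
\item Suppose that $\cW_t$ is not compact. Then its irreducible quotients are exactly the lifts $\theta_t(\sigma)$, where $\sigma$ is either
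\begin{itemize}
\item an irreducible generic representation of $G'$, or
\item the unique irreducible quotient $S_t(\sigma_1)$ of $\nu^t\rtimes\sigma_1$, for an irreducible generic representation $\sigma_1$ of the preceding group in the Witt tower of $G'$.
\end{itemize}
All of these lifts are non-zero.
\item Suppose that $\cW_t$ is compact, and let $\rho_1,\dots,\rho_n,\pi_c$ be supercuspidal. If $\theta_t(\pi_c)$ is non-zero and generic, then exactly one constituent of $\rho_1\times\dots\times\rho_n\rtimes\pi_c$ is a quotient of $\cW_t$. Otherwise none is.
\end{enumerate}
\end{mainthm}

The substance lies in (1), since (2) is a variant of Rodier's heredity theorem. Nothing is assumed about the representations, the form of $G$, or the residue characteristic.

For the next two theorems we take one of the families \eqref{eq:table}, with $t\ge 1$ and $\varrho$ trivial or even. Put $I=\{t,\frac12\}$ if $G'$ is metaplectic and $I=\{t\}$ otherwise. Up to finite groups, the dual variety $\cM^\vee$ of \cite{GW} is a vector bundle over $X^\vee\backslash G^\vee$. Apart from trivial summands, its fibre consists of one copy of the standard representation $Y$ of $X^\vee$ in each degree $2u$, $u\in I$.

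Let $\lambda:W_F\to (X^\vee)^\circ$ be an infinitesimal parameter, and let $Y_i$ be the $\nu^i$-isotypic part of $Y$. The L-parameters with infinitesimal parameter $\lambda$ are the pairs $(\lambda,x)$ with $x$ in
\[ \mathfrak v_\lambda=\{x\in\mathrm{Lie}\,X^\vee : \lambda(w)x\lambda(w)^{-1}=|w|x\}. \]
The parameters equipped with a fixed vector in the graded fibre form the variety
\[ \Lambda_\lambda=\Big\{(x,(v_u))\in\mathfrak v_\lambda\times\prod_{u\in I}Y_{-u} : xv_u=0\text{ for all }u\Big\}. \]
A general point of an irreducible component $C$ of $\Lambda_\lambda$ gives an L-parameter $\phi_C$. Let $\sigma_C$ be the member of its L-packet whose standard module is generic.

\begin{mainthm}\label{thm:B}
The map $(\lambda,C)\mapsto\theta_t(\sigma_C)$ is a bijection from the set of such pairs, taken up to $X^\vee$-conjugacy, onto the set of irreducible quotients of $\cW_t$. The L-parameter of $\theta_t(\sigma_C)$ is
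\[ \phi_C\oplus\nu^{t-1}\oplus\nu^{t-2}\oplus\dots\oplus\nu^{1-t}. \]
\end{mainthm}

For linear $G'$ there are two quotients over $\lambda$ if $1\le\dim Y_t\le\dim Y_{t-1}$, and one otherwise. The second is not the lift of a generic representation. For metaplectic $G'$ there can be four.

Write $[n]$ for the $n$-dimensional irreducible representation of the Arthur $\SL_2$.

\begin{mainthm}\label{thm:C}
An irreducible quotient of $\cW_t$ lies in some Arthur packet if and only if its L-parameter is the one associated to an A-parameter
\[ \phi\oplus[2t\pm1]\qquad\text{or, when }G=\O_{2k+1},\qquad\phi\oplus[2]\oplus[2t\pm1], \]
with $\phi$ tempered. Each such A-parameter arises from exactly one quotient.
\end{mainthm}

The parameters with $[2t-1]$ are those predicted by \cite[Expectation 4.7]{GW}, which is proposed there as a guiding principle. Theorem \ref{thm:C} shows that the only correction needed is to allow $[2t+1]$ as well.

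\subsection{Related work}
The $L^2$-spectrum for the first line of \eqref{eq:table} was determined in \cite{GW2}. The other topic of \cite{GW}, the list of nilpotent orbits giving hyperspherical varieties, is treated for all simple groups in \cite{TWZ}. For $\GL_{n-1}\backslash\GL_n$, the analogue of Theorem \ref{thm:A} was conjectured by Prasad and proved by Venketasubramanian \cite{Ve}, and extra quotients already appear there. Chan \cite{Ch} has since given the whole quotient branching law for general linear groups.

For classical groups, the closest results concern the non-tempered Gan--Gross--Prasad conjecture \cite{GGP2}. Chen, Chong and Wang \cite{CCW} show that relevance of two A-parameters gives a unique Bessel period in the associated L-packets. For orthogonal groups this contains the existence statement in Theorem \ref{thm:C}. They prove the converse for co-tempered parameters and in some further special cases. Theorem \ref{thm:C} gives the converse for all members of all Arthur packets, when the groups are split orthogonal and the smaller representation is trivial. Haan and Kwon \cite{HK} find the same two shapes of parameter in the global problem for $\SO_{2k}\times\SO_3$, which is the case $t=1$. Theorems \ref{thm:A} and \ref{thm:B} go beyond the setting of that conjecture, as they concern all smooth representations.

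The combination of Kudla's filtration with highest derivatives is the technique of \cite{GT} and \cite{AG1}. Lemma \ref{lem:socle} and the calculation behind Lemma \ref{lem:add} are standard in that theory; see \cite{AM}. The generic representations of metaplectic groups were classified by Baki\'c and Hanzer \cite{BH2}, and we rederive the form of their result that we need.

\subsection{Organisation of the paper}
Section \ref{sec:theta} collects facts on the theta correspondence. Section \ref{sec:models} introduces the models, settles the compact case, and puts generic representations into a normal form. Theorem \ref{thm:A}(1) is proved in Section \ref{sec:main}, by removing the factors of this normal form one at a time. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:param} and \ref{sec:arthur}, which use the endoscopic classification.

\subsection{Notation and conventions}
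Let $E$ be $F$ or a quadratic extension. Let $V$ and $W$ be non-degenerate $\epsilon$- and $(-\epsilon)$-Hermitian spaces over $E$, with isometry groups $G$ and $G'$. A symplectic group paired with an odd orthogonal group is replaced by its metaplectic cover, whose representations are taken to be genuine. A hyperbolic plane is denoted by $\HH$.

The Weil representation $\omega$ of $G\times G'$ depends on characters $\psi,\chi_V,\chi_W$, as in \cite{AG1}. In \eqref{eq:table} we take $\chi_V=\chi_W=1$. The symbols $\times$ and $\rtimes$ denote normalised parabolic induction. We absorb into $\rtimes$ the twist by $\chi_W$ on $G$, by $\chi_V$ on $G'$, and by the Weil index on a metaplectic group. Parabolic subgroups are stabilisers of isotropic flags, so $\O(\HH)$ has no supercuspidal representations.

The letter $\rho$ denotes an irreducible supercuspidal representation of some $\GL_d(E)$, with real exponent $e(\rho)$ and conjugate dual $\rho^*$. A \emph{word} is a product $\tau=\rho_1\times\dots\times\rho_n$, and $\tau^*=\rho_1^*\times\dots\times\rho_n^*$. The word is \emph{dominant} if $e(\rho_1)\ge\dots\ge e(\rho_n)>0$. We say that $\rho$ and $\rho'$ \emph{commute} if $\rho'\ne\rho\nu^{\pm1}$; then $\rho\times\rho'\cong\rho'\times\rho$ is irreducible. If $\pi_c$ is supercuspidal, the \emph{support} of a constituent of $\tau\rtimes\pi_c$ consists of $\pi_c$ and the multiset of the $\rho_i$, with $\rho_i$ identified with $\rho_i^*$.

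\section{Theta correspondence}\label{sec:theta}

\subsection{Socles}
Composing the contragredient with the involution of \cite{MVW} gives an exact contravariant functor $M\mapsto M^\dagger$ on representations of finite length. It fixes the irreducible ones, and $(\tau\rtimes M)^\dagger\cong\tau^*\rtimes M^\dagger$. So the irreducible quotients of $\tau^*\rtimes M$ are the irreducible subrepresentations of $\tau\rtimes M^\dagger$. Also, an irreducible subrepresentation of $\tau\rtimes M$ embeds in $\tau\rtimes\pi'$ for some constituent $\pi'$ of $M$. We use both remarks freely.

Let $n_\rho(M)$ be the largest $n$ such that a Jacquet module of $M$ has a constituent $\rho^n\otimes\pi'$, where $\rho^n=\rho\times\dots\times\rho$. For irreducible $M$ it is the largest $n$ with $M\into\rho^n\rtimes\pi'$ for some $\pi'$. Call $M$ \emph{$\rho$-reduced} if $n_\rho(M)=0$.

\begin{lem}\label{lem:socle}
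Let $\rho\not\cong\rho^*$, and let $M$ have finite length and irreducible socle.
\begin{enumerate}
\item If $M$ is $\rho$-reduced, then $\rho^n\rtimes M$ has irreducible socle. So does $\tau\rtimes M$, if $\tau$ is dominant and $M$ is reduced for each factor of $\tau$.
\item If $\pi$ is irreducible, then $\rho^n\rtimes\pi$ has irreducible socle. The socle occurs once, and is the only constituent with $n_\rho\ge n_\rho(\pi)+n$.
\end{enumerate}
\end{lem}

\begin{proof}
If $M$ is $\rho$-reduced, the geometric lemma shows that the part of the Jacquet module of $\rho^n\rtimes M$ with $\GL$-support $(\rho,\dots,\rho)$ is $\rho^n\otimes M$. By Frobenius reciprocity, each non-zero subrepresentation contributes a non-zero submodule of it. Hence any two such subrepresentations meet. For $\tau$, group equal factors together and repeat. For (2), embed $\pi$ in $\rho^{n_\rho(\pi)}\rtimes\pi'$ with $\pi'$ irreducible and $\rho$-reduced, and apply the same computation.
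\end{proof}

For $x>0$ and irreducible $\pi$ we put $S_x(\pi)=\soc(\nu^{-x}\rtimes\pi)$. It is also the unique irreducible quotient of $\nu^x\rtimes\pi$. We recall the standard facts on reducibility points, $R$-groups and complementary series.

\begin{prop}[\cite{Si}, \cite{Go}, \cite{HM}]\label{prop:red}
Let $\pi_c$ be supercuspidal. There is at most one $x\ge0$ for which $\nu^x\rtimes\pi_c$ is reducible. If the group is linear and this $x$ is positive, then $S_x(\pi_c)$ is unitary and $(\nu^0)^n\rtimes\pi_c$ is irreducible for all $n$.
\end{prop}

\subsection{Howe duality}
The \emph{level} of $(V,W)$ is
\begin{equation}\label{eq:level}
t=\tfrac12(\dim V-\dim W+c),
\end{equation}
where $c=0,1,2$ according as $W$ is symplectic, unitary or orthogonal. Exchanging $V$ and $W$ replaces $t$ by $1-t$. For representations $M$ of $G'$ and $\Pi$ of $G$ of finite length, put $\Theta_t(M)=(\omega\otimes M^\vee)_{G'}$ and $\Theta_t(\Pi)=(\omega\otimes\Pi^\vee)_G$. These have finite length, and $\Theta_t$ turns injections into surjections. Moreover
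\begin{equation}\label{eq:adj}
\Hom_G(\Theta_t(M),\Pi)\cong\Hom_{G\times G'}(\omega,\Pi\otimes M)\cong\Hom_{G'}(\Theta_t(\Pi),M).
\end{equation}
We let $V$ and $W$ vary in their Witt towers. The subscript is always the level of $(V,W)$, in this order, so it specifies the target of a lift. A lift to a space which does not exist is zero.

\begin{prop}\label{prop:howe}
Let $\sigma$ be an irreducible representation of $G'$.
\begin{enumerate}
\item \cite{GT} If $\Theta_t(\sigma)\ne0$, it has a unique irreducible quotient $\theta_t(\sigma)$. In particular all its constituents have the same support. The same holds for $G$, and the two maps $\theta_t$ are mutually inverse.
\item \cite{SZ} If $\theta_u(\sigma)\neq0$ then $\theta_{u+1}(\sigma)\ne0$. The levels of first occurrence of $\sigma$ in two companion towers add up to $2$. For orthogonal $W$, this refers to the first occurrences of $\sigma$ and $\sigma\otimes\det$.
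\item \cite{Ku}, \cite{MVW} Let $\sigma$ be supercuspidal, with first occurrence at level $u$. Then $\Theta_t(\sigma)$ is irreducible for $t\ge u$, and supercuspidal only for $t=u$. Both $\nu^u\rtimes\theta_u(\sigma)$ and $\nu^{1-u}\rtimes\sigma$ are reducible. One has
\[ \theta_{t+1}(\sigma)\into\nu^{-t}\rtimes\theta_t(\sigma)\quad(t\ge u),\qquad
\theta_{t+1}(\sigma)\into|{\det}_2|^{\frac12-t}\rtimes\theta_{t-1}(\sigma)\quad(t>u). \]
\end{enumerate}
\end{prop}

\subsection{Kudla's filtration}

\begin{lem}\label{lem:kudla}
Let $M$ and $\Pi$ be representations of finite length in the towers of $G'$ and $G$ respectively.
\begin{enumerate}
\item If $\rho\ne\nu^t$, then $\Theta_t(\rho\rtimes M)\cong\rho^*\rtimes\Theta_t(M)$. There is an exact sequence
\[ \nu^{-t}\rtimes\Theta_t(M)\to\Theta_t(\nu^t\rtimes M)\to\Theta_{t+1}(M)\to0. \]
\item If $\rho\ne\nu^{1-t}$, then $\Theta_t(\rho\rtimes\Pi)\cong\rho^*\rtimes\Theta_t(\Pi)$. There is an exact sequence
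\[ \nu^{t-1}\rtimes\Theta_t(\Pi)\to\Theta_t(\nu^{1-t}\rtimes\Pi)\to\Theta_{t-1}(\Pi)\to0. \]
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry it is enough to prove (1). Let $R$ be the Jacquet module of $\omega$ for the parabolic subgroup of $G'$ with Levi factor $\GL_d\times G'_0$. Then $\Theta_t(\rho\rtimes M)$ is the space of coinvariants of $R\otimes(\rho\otimes M)^\vee$ under this Levi factor.

Kudla's filtration of $R$ (\cite{Ku}, \cite[Theorem 5.1]{AG1}) has pieces $J^0,\dots,J^d$. The bottom piece $J^d$ is induced, on the side of $G$, from $C_c^\infty(\GL_d)$ tensored with a Weil representation of level $t$. It contributes $\rho^*\rtimes\Theta_t(M)$. If $d>1$, the other pieces have no supercuspidal component for $\GL_d$. If $d=1$, the remaining piece is $\nu^t$ tensored with a Weil representation of level $t+1$. It contributes $\Theta_{t+1}(M)$ when $\rho=\nu^t$, and its twist by $\rho^{-1}$ has no $\GL_1$-homology otherwise.
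\end{proof}

\subsection{Langlands data}
The following result is not needed for Theorem \ref{thm:A} when $t\ge1$. It also holds with $V$ and $W$ exchanged.

\begin{prop}[{\cite[Theorem 8.1]{GS}, \cite{AG1}, \cite[Theorem 6.1]{BH1}}]\label{prop:BH}
Let $E=F$ and $t_0\in\{\frac12,1\}$. Let $\sigma$ be the Langlands quotient of a standard module $\delta_1\times\dots\times\delta_n\rtimes\sigma_\tp$, and suppose that $\theta_{t_0}(\sigma_\tp)\ne0$. Then $\theta_{t_0}(\sigma_\tp)$ is tempered. For $t\in t_0+\Z_{\ge0}$, the Langlands data of $\theta_t(\sigma)$ are
\[ \delta_1,\dots,\delta_n,\ \nu^{t-1},\nu^{t-2},\dots,\nu^{t_0};\ \theta_{t_0}(\sigma_\tp). \]
If $t_0=\frac12$, then $\Theta_{1/2}(\sigma_\tp)$ is irreducible.
\end{prop}

\section{Generalised Whittaker models and generic representations}\label{sec:models}

\subsection{The models}
From now on $G'$ is quasi-split. Let $N$ be a maximal unipotent subgroup and $\psi_N$ a generic character. If $W\neq 0$ is even orthogonal, the regular orbit has partition $[\dim W-1,1]$. We then enlarge $N$ by the group $\O_1$ belonging to the part $1$, and extend $\psi_N$ by a fixed sign. Call $M$ \emph{generic} if $M_{N,\psi_N}\ne0$.

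Whittaker models are unique and hereditary; see \cite{Ba} and \cite{Sz} for metaplectic groups, and \cite{AG2} for even orthogonal groups. Thus $\dim M_{N,\psi_N}\le1$ for irreducible $M$, and this dimension is the same for $\rho\rtimes M$ as for $M$. In particular, an irreducible generic representation is determined by its support.

\begin{prop}[{\cite{GZ}; cf.\ \cite[\S6.4]{GW}}]\label{prop:GZ}
Let $W\ne0$, and let $p$ be the largest part of its regular partition. There is a space $V_\psi$ of dimension $p-1$, depending only on $W$ and $\psi_N$, with the following properties.
\begin{enumerate}
\item If $V\cong V_\psi\oplus V_0$ for some $V_0$, then $\omega_{N,\psi_N}$ is the model $\cW_t$ of \S\ref{ss:models}. Otherwise $\omega_{N,\psi_N}=0$.
\item Let $G'$ be metaplectic and $V=V^\natural:=V_\psi\oplus\HH$, so that $t=\frac12$. An irreducible $\sigma$ is generic if and only if $\Theta_{1/2}(\sigma)$ is generic.
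\end{enumerate}
\end{prop}

The dimension of $V_0$ is $2t+1$ for symplectic $W$, $2t-1$ for odd orthogonal $W$, and $2t$ otherwise. For even orthogonal $W$, the sign in $\psi_N$ is the parity of $\varrho$. Removing $\HH$ from both $V$ and $W$ does not change $V_0$ or $\varrho$. We write $\cW_t=\omega_{N,\psi_N}$ in all cases, including $W=0$. A non-compact model has $t\ge1$, except in the situation of (2).

Put $m(\Pi)=\dim\Hom_G(\cW_t,\Pi)=\dim\Theta_t(\Pi)_{N,\psi_N}$. The uniqueness of Bessel and Fourier--Jacobi models (\cite{AGRS}, \cite{Su}, \cite[\S\S15--16]{GGP1}) gives
\begin{equation}\label{eq:one}
m(\pi)\le1\qquad\text{for irreducible }\pi.
\end{equation}

\begin{definition}
An irreducible $\pi$ is \emph{distinguished} if $m(\pi)=1$. Then $\Theta_t(\pi)$ has exactly one generic constituent $\sigma$, and we say that $\pi$ is \emph{attached to $\sigma$} at level $t$.
\end{definition}

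\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
We have $m(\Pi)=\dim(\varrho\otimes\omega_\gamma\otimes\Pi^\vee)_{HU}$. Since $\varrho$ has compactly supported matrix coefficients, $m$ is additive in exact sequences.

Next, $m(\rho\rtimes\Pi)=m(\Pi)$ for every $\rho$. For $\rho\ne\nu^{1-t}$ this follows from Lemma \ref{lem:kudla}(2) and heredity. For $\rho=\nu^{1-t}$, apply the exact functor of $(N,\psi_N)$-coinvariants to Kudla's filtration first. The top piece becomes $\nu^{1-t}\otimes\cW_{t-1}$, which is zero in the compact case, so the same proof applies. (If $W$ has been reduced to $0$, then $V$ is anisotropic and there is nothing to check.)

Hence $m(\tau\rtimes\pi_c)=m(\pi_c)$. Finally, $\Theta_t(\pi_c)$ is zero or irreducible.
\end{proof}

\begin{lem}\label{lem:nonzero}
If $\cW_t$ is not compact, then $\theta_t(\sigma)\ne0$ for every irreducible generic $\sigma$ in the tower of $G'$.
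\end{lem}

\begin{proof}
Write $V=V_\psi\oplus\HH\oplus V_1$. The Witt index of $V$ is at least that of $W$, which settles the case of the trivial group. Otherwise, suppose that $\theta_t(\sigma)=0$. By Proposition \ref{prop:howe}(2), the companion lift at level $1-t$ is non-zero. By Proposition \ref{prop:GZ}(1), its target is a space $V_\psi\oplus V_1'$.

If $W$ is symplectic (resp.\ unitary), then $V_1\oplus(-V_1')$ has dimension $2$ (resp.\ $0$). But companion towers differ by an anisotropic space of dimension $4$ (resp.\ $2$), a contradiction.

If $W$ is orthogonal, then $t\ge1$ and $\dim V_1'\le2-2t$. This forces $W$ to be even-dimensional, $t=1$ and $V_1'=0$. As $\Mp_0$ has no odd Weil representation, the sign for $\sigma\otimes\det$ is even. So $\varrho$ is an odd Weil representation of $\Mp_2$, which was excluded.
\end{proof}

\subsection{A normal form}
If $G'$ is metaplectic, let $\eta=\chi_{V^\natural}\chi_V^{-1}$, the discriminant character of $V_0$, and put $\xi_0=\eta\nu^{-1/2}$. If $G'$ is linear, every mention of $\xi_0$ is to be ignored.

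\begin{definition}
An irreducible generic $\sigma_0$ is \emph{basic} if it is $\rho$-reduced whenever $e(\rho)>0$, and
\begin{equation}\label{eq:basic}
\sigma_0\into\upsilon\times\xi\rtimes\sigma_c,
\end{equation}
where $\sigma_c$ is supercuspidal, $\upsilon$ is a word with unitary factors, and $\xi$ is empty or $\xi_0$.
\end{definition}

\begin{prop}\label{prop:normal}
Every irreducible generic $\sigma$ is the socle of some $\tau\rtimes\sigma_0$, with $\tau$ dominant and $\sigma_0$ basic.
\end{prop}

\begin{proof}
Let $\sigma_c$ be the supercuspidal representation in the support of $\sigma$. Call a word $\tau$ \emph{admissible} if $\sigma\into\tau\rtimes\sigma_c$. By heredity, a word stays admissible when part of $\tau\rtimes\sigma_c$ is replaced by an induced representation in which the generic constituent of that part embeds. We claim that the following replacements are of this kind:
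\begin{enumerate}
\item[(i)] $\rho\times\rho'$ by $\rho'\times\rho$, if $e(\rho)\le e(\rho')$ or the two commute;
\item[(ii)] $\rho^*\rtimes\sigma_c$ by $\rho\rtimes\sigma_c$, if $e(\rho)>0$ and $\rho^*\ne\xi_0$;
\item[(iii)] $\xi_0\times\xi_0\rtimes\sigma_c$ by $\xi_0^*\times\xi_0\rtimes\sigma_c$.
\end{enumerate}

Granting this, choose an admissible word whose sequence of exponents is lexicographically maximal. By (i) the exponents are non-increasing. By (ii), if the last factor has negative exponent, it is $\xi_0$. If the preceding factor $\rho$ also had negative exponent, it would commute with $\xi_0$. We could then replace it by $\rho^*$, using (i) and (ii), or (iii), which contradicts maximality. So the word is $\tau\times\upsilon\times\xi$ with $\tau$ dominant, and $\sigma\into\tau\rtimes\sigma_0$ with $\sigma_0$ generic.

An admissible word for $\sigma_0$, appended to $\tau$, is admissible for $\sigma$. By maximality it cannot begin with a positive exponent. Applying the previous paragraph to $\sigma_0$ now shows that $\sigma_0$ is basic. By Lemma \ref{lem:socle}, $\sigma$ is the whole socle.

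It remains to justify the replacements. The first is standard. For (iii), the generic constituent lies in the unitary representation $\mathrm{St}\rtimes\sigma_c$, where $\mathrm{St}\subset\xi_0^*\times\xi_0$ is a twisted Steinberg representation. For linear groups, (ii) is Shahidi's theorem \cite[Theorem 8.1]{Sh} that the Langlands quotient of a reducible $\rho\rtimes\sigma_c$ is not generic. For orthogonal groups one applies it after restriction to $\SO$. This proves the proposition for linear groups.

For (ii) in the metaplectic case, take $V=V^\natural$, so that $\eta=1$ and $\rho\ne\nu^{1/2}$. Let $\sigma$ be the generic constituent of $\rho\rtimes\sigma_c$. We may suppose that $\sigma\into\rho^*\rtimes\sigma_c$. Then $\Theta_{1/2}(\sigma)$ is a generic quotient of $\rho\rtimes\theta_{1/2}(\sigma_c)$. As $\cW_{-3/2}=0$, the representation $\theta_{1/2}(\sigma_c)$ is supercuspidal or embeds in $\nu^{1/2}\rtimes\pi_c$ with $\pi_c$ supercuspidal. By the linear case, the generic constituent of $\Theta_{1/2}(\sigma)$ is not $\rho$-reduced; note that $\rho$ commutes with $\nu^{1/2}$ if $e(\rho)\le\frac12$. So $\Theta_{1/2}(\sigma)$ maps non-trivially to some $\rho\rtimes\Pi$. By \eqref{eq:adj} and Lemma \ref{lem:kudla}(2), $\sigma$ is not $\rho$-reduced, as required.
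\end{proof}

\begin{cor}\label{cor:normal}
Apart from copies of $\xi_0^*$, the factors of $\tau$ are all the members of positive exponent in the support of $\sigma$. Suppose that $\tau=\tau'\times\tau''$, up to interchanging commuting neighbours, with $\tau''$ dominant. Then $\sigma=\soc(\tau'\rtimes\sigma')$, where $\sigma'=\soc(\tau''\rtimes\sigma_0)$ is the generic representation with the remaining support.
\end{cor}

\begin{proof}
The first statement follows from \eqref{eq:basic}. The subrepresentation $\tau'\rtimes\sigma'$ of $\tau\rtimes\sigma_0$ contains the socle $\sigma$, so $\sigma'$ is generic by heredity.
\end{proof}

\subsection{Two lemmas}
The first lemma converts a generic constituent into a homomorphism.

\begin{lem}\label{lem:map}
Let $\sigma$ be a generic constituent of a representation $X$ of finite length. Suppose that $\sigma\into\tau\rtimes\sigma'$, with $\tau$ a word and $\sigma'$ irreducible. Then there is a non-zero map $X\to\tau\rtimes M$, where $M$ has finite length and all its irreducible subrepresentations are isomorphic to $\sigma'$. If $\sigma'$ is supercuspidal, one may take $M=\sigma'$.
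\end{lem}

\begin{proof}
Let $\underline\rho$ be the tensor product of the factors of $\tau$. Let $R$ be the direct summand of the Jacquet module of $X$ whose constituents have the support of $\underline\rho\otimes\sigma'$. It has $\underline\rho\otimes\sigma'$ as a constituent. So its Whittaker coinvariants for the classical factor of the Levi subgroup are non-zero, and have $\underline\rho$ as a quotient. This gives a non-zero map $R\to\underline\rho\otimes\Ind_N\psi_N$, whose image is of the form $\underline\rho\otimes M$. Every irreducible subrepresentation of $M$ is generic and has the support of $\sigma'$. If $\sigma'$ is supercuspidal, $M$ is a multiple of $\sigma'$.
\end{proof}

\begin{lem}\label{lem:mp}
Let $G'$ be metaplectic and $\eta=1$. Let $\sigma$ be tempered and generic, with all exponents in its support of absolute value at most $\frac12$. Then $S_{1/2}(\sigma)$ is generic.
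\end{lem}

\begin{proof}
We use the tower of $V^\natural$. By Propositions \ref{prop:BH} and \ref{prop:GZ}(2), $\pi=\Theta_{1/2}(\sigma)$ is irreducible, tempered and generic, and $\theta_{-1/2}(\pi)=S_{1/2}(\sigma)$. By Lemma \ref{lem:kudla}(2) and \eqref{eq:adj} there is a non-zero map
\[ \Theta_{1/2}(S_{1/2}(\sigma))\to\nu^{1/2}\rtimes\pi. \]
The support of $\pi$ also has exponents of absolute value at most $\frac12$, by Lemma \ref{lem:kudla}(1) and $\cW_{-3/2}=0$. So the target has generic socle by Corollary \ref{cor:normal}. Now apply Proposition \ref{prop:GZ}(2) again.
\end{proof}

\section{The irreducible quotients}\label{sec:main}

In this section $\cW_t$ is not compact. Then neither is $\cW_{t+1}$. If $\nu^t$ occurs in the support of an irreducible generic $\sigma$, let $\sigma^-$ be the generic representation whose support is obtained by removing one copy of it. Every generic $\sigma_1$ is of the form $\sigma^-$. So Theorem \ref{thm:A}(1) follows from the next statement.

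\begin{thm}\label{thm:main}
Let $\sigma$ be irreducible and generic. If $\nu^t$ does not occur in its support, then $\theta_t(\sigma)$ is the only representation attached to $\sigma$. Otherwise $\theta_t(S_t(\sigma^-))\ne0$, and the representations attached to $\sigma$ are $\theta_t(\sigma)$ and $\theta_t(S_t(\sigma^-))$. These two may coincide.
\end{thm}

By Lemma \ref{lem:nonzero}, $\theta_t(\sigma)$ is always non-zero, and it is clearly attached to $\sigma$.

\subsection{Reductions}

\begin{lem}\label{lem:unique}
Let $\pi'$ be irreducible and let $\tau$ be a word with no factor $\nu^{1-t}$. Up to isomorphism, $\tau\rtimes\pi'$ has at most one distinguished irreducible subrepresentation $\pi$. If $\pi$ exists and is attached to $\sigma$, then $\pi'$ is attached to some $\sigma'$ with $\sigma$ a constituent of $\tau\rtimes\sigma'$. Moreover $\theta_t(\pi)\into\tau\rtimes\Theta_t(\pi')^\dagger$.
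\end{lem}

\begin{proof}
By Lemma \ref{lem:kudla}(2), $\tau^*\rtimes\Theta_t(\pi')$ surjects onto $\Theta_t(\soc(\tau\rtimes\pi'))$. Now use heredity and \eqref{eq:one}.
\end{proof}

\begin{lem}\label{lem:reduce}
Let $\sigma=\soc(\tau\rtimes\sigma_0)$ as in Proposition \ref{prop:normal}. For $t\ge1$, it suffices to prove Theorem \ref{thm:main} when all exponents of $\tau$ are at most $t$. For $t=\frac12$, it suffices to prove it when $\tau$ is a power of $\nu^{1/2}$.
\end{lem}

\begin{proof}
Let $\tau'$ consist of the factors of exponent greater than $t$ if $t\ge1$, and of the factors other than $\nu^{1/2}$ if $t=\frac12$. By Corollary \ref{cor:normal}, $\sigma=\soc(\tau'\rtimes\sigma')$ with $\sigma'$ generic and of the stated kind. No factor of $\tau'$ equals $\nu^t$ or $\nu^{1-t}$, or occurs in the support of $\sigma'$.

Let $\pi$ be attached to $\sigma$. By Lemma \ref{lem:map}, \eqref{eq:adj} and Lemma \ref{lem:kudla}(1), we have $\pi\into\tau'\rtimes\pi'$ for an irreducible $\pi'$. By Lemmas \ref{lem:unique} and \ref{lem:socle}, $\pi'$ is attached to $\sigma'$ and
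\begin{equation}\label{eq:red}
\theta_t(\pi)=\soc(\tau'\rtimes\theta_t(\pi')).
\end{equation}

Conversely, let $\pi'$ be attached to $\sigma'$, and let $M$ be a quotient of $\Theta_t(\pi')$ with socle $\sigma'$. Then $\pi'\into\Theta_t(M)^\dagger$. So any irreducible $\pi\subset\tau'\rtimes\pi'$ is a quotient of $\Theta_t(\tau'\rtimes M)$, and $\Theta_t(\pi)$ maps non-trivially to $\tau'\rtimes M$. The latter has socle $\sigma$. Thus $\pi$ is attached to $\sigma$, and \eqref{eq:red} holds.

Finally, if $\nu^t$ occurs in the support, then $\sigma^-=\soc(\tau'\rtimes\sigma'^-)$ by Corollary \ref{cor:normal}. The character $\nu^{-t}$ commutes with the factors of $\tau'$. So $\soc(\tau'\rtimes S_t(\sigma'^-))$ and $S_t(\sigma^-)$ both embed in $\tau'\times\nu^{-t}\rtimes\sigma'^-$. They are equal by Lemma \ref{lem:socle}.
\end{proof}

\subsection{Basic representations}

\begin{prop}\label{prop:basic}
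Let $t\ge1$ and let $\sigma_0$ be basic.
\begin{enumerate}
\item The only representation attached to $\sigma_0$ is $\pi_0=\theta_t(\sigma_0)$.
\item $\Theta_t(\pi_0)$ is $\rho$-reduced whenever $e(\rho)>0$.
\item $\theta_{t+1}(\sigma_0)$ is not $\nu^{-t}$-reduced.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Rearrange the word in \eqref{eq:basic} as $\upsilon'\times\zeta$, where $\zeta=\xi$ if $t>1$, and $\zeta=(\nu^0)^n$ collects all trivial characters if $t=1$. (For $t=1$ the groups are linear, so $\xi$ is empty.) Then $\upsilon'$ has no factor $\nu^t$ or $\nu^{1-t}$. We have $\sigma_0\into\upsilon'\rtimes\sigma'$, where $\sigma'$ is the generic constituent of $\zeta\rtimes\sigma_c$. In fact $\sigma'\into\zeta\rtimes\sigma_c$. This is clear if $\zeta$ is unitary. If $\zeta=\xi_0$, the alternative $\sigma'\into\xi_0^*\rtimes\sigma_c$ is excluded because $\sigma_0$ is $\xi_0^*$-reduced.

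Let $\pi$ be attached to $\sigma_0$. By Lemmas \ref{lem:map} and \ref{lem:kudla}(1), $\pi\into\upsilon'\rtimes\pi'$ for an irreducible $\pi'$. By Lemma \ref{lem:unique}, $\pi'$ is attached to $\sigma'$ and determines $\pi$. So it is enough to show that $\pi'$ is unique. Lemmas \ref{lem:map} and \ref{lem:kudla}(1) also give
\[ \pi'\into\zeta\rtimes\theta_t(\sigma_c). \]
If $t>1$, the right side has irreducible socle. If $t=1$ and $\theta_1(\sigma_c)$ is supercuspidal, the right side is irreducible by Propositions \ref{prop:howe}(3) and \ref{prop:red}. In the remaining case $\sigma_c$ first occurs at level $0$, since $\cW_{-1}=0$. The same two propositions then show that $\zeta\rtimes\sigma_c$ is irreducible. So $\sigma'$ is the only representation with its support, and $\theta_1(\pi')=\sigma'$.

(2) By the support, only $\rho=\xi_0^*$ needs attention. If $\Theta_t(\pi_0)$ mapped non-trivially to some $\rho\rtimes M$, then $\pi_0$ would embed in some $\rho\rtimes\pi'$, by Lemma \ref{lem:kudla}(1). By Lemma \ref{lem:unique}, $\sigma_0$ would not be $\rho$-reduced.

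(3) Lemma \ref{lem:kudla}(1) gives $\theta_{t+1}(\sigma_0)\into\upsilon\times\xi\rtimes\theta_{t+1}(\sigma_c)$, and $\theta_t(\sigma_c)\ne0$ by Lemma \ref{lem:nonzero}. If $\nu^{1-t}$ is not a factor of $\upsilon\times\xi$, use the first embedding in Proposition \ref{prop:howe}(3) and move $\nu^{-t}$ to the front.

Otherwise either $t=1$, or $t=\frac32$, $G'$ is metaplectic and $\eta=1$. Suppose that $\theta_{t-1}(\sigma_c)\ne0$. Then use the second embedding. The character $|\det_2|^{1/2-t}\subset\nu^{-t}\times\nu^{1-t}$ can be moved to the front, since neither $\nu^{-t-1}$ nor $\nu^{2-t}$ is a factor of $\upsilon\times\xi$. This covers $t=\frac32$. Indeed $V_0$ is then isotropic of dimension $4$ and trivial discriminant, hence split, and Lemma \ref{lem:nonzero} applies at level $\frac12$.

There remains the case where $t=1$ and $\theta_1(\sigma_c)$ is supercuspidal. By Proposition \ref{prop:red}, $\theta_2(\sigma_c)=S_1(\theta_1(\sigma_c))$ is unitary. So the quotient $\Theta_2(\sigma_0)$ of $\upsilon^*\rtimes\theta_2(\sigma_c)$ is semisimple, hence irreducible. By Lemma \ref{lem:kudla}(2) at level $2$, $\sigma_0$ is a quotient of $\Theta_2(\nu^{-1}\rtimes\pi_0)$. By \eqref{eq:adj}, $\Theta_2(\sigma_0)$ embeds in $\nu^{-1}\rtimes\pi_0$.
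\end{proof}

\subsection{The case $t\ge1$}
Let $\sigma=\soc(\tau\rtimes\sigma_0)$, with all exponents of $\tau$ at most $t$. Let $n$ be the multiplicity of $\nu^t$ in $\tau$. If $n\ge1$, write $\tau\cong\nu^t\times\tau^-$. By Corollary \ref{cor:normal}, $\sigma^-=\soc(\tau^-\rtimes\sigma_0)$ and $\sigma=\soc(\nu^t\rtimes\sigma^-)$.

\medskip\noindent\emph{Step 1. If $\pi$ is attached to $\sigma$, then}
\begin{equation}\label{eq:alt}
\pi\into\tau\rtimes\theta_t(\sigma_0),\qquad\text{or}\qquad n\ge1\ \text{ and }\ \pi\into\tau^-\rtimes\theta_{t+1}(\sigma_0).
\end{equation}
We use induction on $n$, for all levels at once. If $n=0$, Lemmas \ref{lem:map} and \ref{lem:kudla}(1) give $\pi\into\tau\rtimes\pi'$ with $\pi'$ irreducible. By Lemma \ref{lem:unique}, $\pi'$ is attached to $\sigma_0$. So $\pi'=\theta_t(\sigma_0)$ by Proposition \ref{prop:basic}(1).

Let $n\ge1$. By Lemma \ref{lem:map}, $\pi$ is a quotient of $\Theta_t(\nu^t\rtimes M)$, where every irreducible subrepresentation of $M$ is $\sigma^-$. By Lemma \ref{lem:kudla}(1), $\pi$ is a quotient of $\Theta_{t+1}(M)$ or of $\nu^{-t}\rtimes\Theta_t(M)$.

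In the first case $\Theta_{t+1}(\pi)$ maps non-trivially to $M$, so $\pi$ is attached to $\sigma^-$ at level $t+1$. Since $\tau^-$ has no factor $\nu^{t+1}$, the case $n=0$ gives the second alternative. In the second case $\pi\into\nu^t\rtimes\pi'$, and $\pi'$ is attached to $\sigma^-$ at level $t$ by Lemma \ref{lem:unique}. The induction hypothesis for $\pi'$ gives \eqref{eq:alt}.

\medskip\noindent\emph{Step 2. The first alternative forces $\pi=\theta_t(\sigma)$.}
Put $\pi_0=\theta_t(\sigma_0)$. Both $\theta_t(\pi)$ and $\sigma$ embed in $\tau\rtimes\Theta_t(\pi_0)^\dagger$. This has irreducible socle by Proposition \ref{prop:basic}(2) and Lemma \ref{lem:socle}.

\medskip\noindent\emph{Step 3. If $n\ge1$, the second alternative holds for exactly one attached representation, namely $\pi_1=\theta_{t+1}(\sigma^-)$.}
By Lemma \ref{lem:nonzero}, $\pi_1\ne0$. By Lemma \ref{lem:kudla}(1) it is a quotient of $\Theta_t(\nu^t\rtimes\sigma^-)$, so there is a non-zero map
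\begin{equation}\label{eq:map}
\Theta_t(\pi_1)\to\nu^t\rtimes\sigma^-.
\end{equation}
Its image contains the socle $\sigma$, so $\pi_1$ is attached to $\sigma$. Step 1, applied to $\sigma^-$ at level $t+1$, gives $\pi_1\into\tau^-\rtimes\theta_{t+1}(\sigma_0)$. Uniqueness follows from Lemma \ref{lem:unique}.

\medskip\noindent\emph{Step 4. We have $\theta_t(\pi_1)=S_t(\sigma^-)$.}
By \eqref{eq:map}, $\theta_t(\pi_1)$ is a constituent of $\nu^{\pm t}\rtimes\sigma^-$. The character $\nu^{-t}$ commutes with the factors of $\tau^-$, so $\pi_1$ is not $\nu^{-t}$-reduced by Proposition \ref{prop:basic}(3). By Lemma \ref{lem:unique}, neither is $\theta_t(\pi_1)$. If $\sigma^-$ is $\nu^{-t}$-reduced, Lemma \ref{lem:socle}(2) finishes the proof.

Otherwise $\sigma^-\into\nu^{-t}\rtimes\sigma'$ with $\sigma'$ generic. By Corollary \ref{cor:normal}, also $\sigma^-\into\nu^t\rtimes\sigma'$. So $\sigma^-$ is both the socle and the cosocle of $\nu^t\rtimes\sigma'$. As it occurs once, $\sigma^-\cong\nu^{\pm t}\rtimes\sigma'$. Hence
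\[ \nu^{-t}\rtimes\sigma^-\cong\nu^{-t}\times\nu^t\rtimes\sigma'\cong\nu^t\times\nu^{-t}\rtimes\sigma'\cong\nu^t\rtimes\sigma^-. \]
The same reasoning now shows that $\nu^t\rtimes\sigma^-$ is irreducible, and the claim follows. This proves Theorem \ref{thm:main} for $t\ge1$. \qed

\subsection{The case $t=\frac12$}
Here $G'$ is metaplectic, $V=V^\natural$ and $H$ is the split group $\O_2$. The characters $\nu^t$ and $\nu^{1-t}$ coincide, so a separate argument is needed. Write $S=S_{1/2}$ and $n_\pm=n_{\nu^{\pm1/2}}$. By Lemma \ref{lem:reduce}, we may suppose that the support of $\sigma$ consists of $\sigma_c$, some unitary factors, and $a$ copies of $\nu^{1/2}$.

\medskip\noindent\emph{Existence.} Let $a\ge1$. The Langlands data of $S(\sigma^-)$ are those of $\sigma^-$ with one more $\nu^{1/2}$, and their tempered part is generic. By Proposition \ref{prop:BH}, $\pi_1=\theta_{3/2}(\sigma^-)$ equals $\theta_{1/2}(S(\sigma^-))$. If $\tau$ is not empty, then $\sigma=\soc(\nu^{1/2}\rtimes\sigma^-)$, and the map \eqref{eq:map} shows that $\pi_1$ is attached to $\sigma$. If $\tau$ is empty, then $\sigma=S(\sigma^-)$ by \eqref{eq:basic}, and there is nothing to prove.

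\medskip\noindent\emph{Exhaustion.} Let $\pi$ be attached to $\sigma$. By Lemma \ref{lem:kudla}(1), the non-unitary part of its support consists of $d$ copies of $\nu^{1/2}$. Here $d=a$ if $\sigma_c$ first occurs at level $\frac12$, and $d=a+1$ if it first occurs at level $-\frac12$. In the second case $\nu^{3/2}\rtimes\sigma_c$ is reducible, so $\nu^{1/2}\rtimes\sigma_c$ is irreducible and $\xi$ is empty. In both cases $n_+(\sigma)\ge d-1$. Lemmas \ref{lem:map} and \ref{lem:kudla}(1) then give
\begin{equation}\label{eq:bound}
n_+(\pi)\ge d-2.
\end{equation}

By the Langlands classification, $\pi=S^j(\pi_\tp)$ with $\pi_\tp$ tempered. By Lemma \ref{lem:unique} and Proposition \ref{prop:BH}, $\sigma_\tp=\Theta_{1/2}(\pi_\tp)$ is irreducible, tempered and generic, and $\theta_{1/2}(\pi)=S^j(\sigma_\tp)$. Then $\pi_\tp=\Theta_{1/2}(\sigma_\tp)$ is generic as well. By Lemma \ref{lem:mp}, $S(\sigma_\tp)$ is generic. So it is enough to prove that $j\le2$.

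Suppose that $j\ge3$, and put $\pi'=S^{j-2}(\pi_\tp)$, which is not tempered. Let $1_2\subset\nu^{-1/2}\times\nu^{1/2}$ be the trivial representation of $\GL_2$. The geometric lemma gives $n_-(1_2\rtimes\pi')=j$ and $n_+(1_2\rtimes\pi')=n_+(\pi')$. The constituents of $1_2\rtimes\pi'$ are among those of $(\nu^{-1/2})^j\rtimes\pi_\tp$, so $\pi$ is one of them by Lemma \ref{lem:socle}(2). By \eqref{eq:bound}, $n_+(\pi')\ge d-2$.

Write $\pi_\tp=\soc((\nu^{1/2})^{d-j}\rtimes\pi_0)$ with $\pi_0$ basic. Then $\pi'$ is a constituent of $(\nu^{1/2})^{d-2}\rtimes\pi_0$. By Lemma \ref{lem:socle}(2) it is the socle, which is generic by Proposition \ref{prop:normal}. But the generic representation with this support is tempered. Indeed, it occurs in a representation induced from unitary supercuspidal representations, Steinberg representations of $\GL_2$, and either a generic supercuspidal $\pi_c$ or the generic constituent of $\nu^{1/2}\rtimes\pi_c$. The latter is square-integrable for odd orthogonal groups \cite{Sh}. This contradiction completes the proof of Theorem \ref{thm:main}, and of Theorem \ref{thm:A}. \qed

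\section{Langlands parameters}\label{sec:param}

We now take one of the families \eqref{eq:table}, with $t\ge1$ and $\varrho$ trivial or even. Thus $\eta=1$. We use the following properties of the local Langlands correspondence (\cite{Ar}, \cite{AG1}, \cite{AG2}, \cite{GS}, \cite[Appendix B]{GI}).
\begin{itemize}
\item It is compatible with the Langlands classification, and infinitesimal parameters are compatible with parabolic induction.
\item Each tempered packet has exactly one generic member. So each parameter $\phi$ of $G'$ determines a representation $\sigma_\phi$ with generic standard module. For linear $G'$, the representation $\sigma_\phi$ is generic if and only if $\phi$ is the open orbit in $\mathfrak v_\lambda$. Tempered parameters are open.
\item For tempered $\phi$, the parameter of $\theta_1(\sigma_\phi)$ is $\phi\oplus1$ in the linear case. In the metaplectic case, for any $\phi$, the restriction of $\theta_{1/2}(\sigma_\phi)$ to $\SO(V^\natural)$ has parameter $\phi$ and generic standard module. If this restriction is generic, so is $\sigma_\phi$.
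\end{itemize}

\subsection{The components of $\Lambda_\lambda$}\label{ss:comp}
Put $d_i=\dim Y_i=d_{-i}$ for $i\in t+\Z$. Let $J$ be a subset of $\{u\in I:d_u\ge1\}$. Let $\Lambda_J\subset\Lambda_\lambda$ be the locus where $v_u\ne0$ exactly for $u\in J$. The centraliser of $\lambda$ is transitive on $\prod_{u\in J}(Y_{-u}\smallsetminus0)$. So $\Lambda_J$ is a vector bundle over this product, and is irreducible. There are finitely many orbits in $\mathfrak v_\lambda$, so a general point of $\Lambda_J$ has a well-defined parameter $\phi_{\lambda,J}$. Write $\sigma_{\lambda,J}$ for the associated representation.

If a general $x$ from $\Lambda_J$ has a kernel on $Y_{-u}$ for some $u\in I\smallsetminus J$, then $\Lambda_J$ lies in the closure of $\Lambda_{J\cup\{u\}}$, and the two have the same general parameter. Otherwise the closure of $\Lambda_J$ is a component, and $J$ can be recovered from $\phi_{\lambda,J}$. Hence \emph{the components of $\Lambda_\lambda$ correspond bijectively to the distinct parameters $\phi_{\lambda,J}$}.

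Away from the characters $\nu^i$ with $i\in t+\Z$, the parameter $\phi_{\lambda,J}$ agrees with the open one. We describe the rest by segments, which are the Jordan blocks of $x$. For $h\ge1$, the \emph{$h$-th layer} is the graph with vertices $\{i:d_i\ge h\}$ and with an edge between any two consecutive vertices. For each $u\in J$, delete the edges $(u-1,u)$ and $(-u,1-u)$ from layer $d_u$, if they are present.

\begin{lem}\label{lem:layers}
The segments of $\phi_{\lambda,J}$ on $t+\Z$ are the connected components of the layers.
\end{lem}

\begin{proof}
These segments form a self-dual multiset, and the symmetric ones have the parity required by $X^\vee$. So they define an element $x\in\mathfrak v_\lambda$, which has a kernel on $Y_{-u}$ for $u\in J$. The rank of $x^{j-i}:Y_i\to Y_j$ is the minimum of $d_i,\dots,d_j$ and of the numbers $d_u-1$, for those $u\in J$ having one of their two edges in $[i,j]$. This is an upper bound for the rank on all of $\Lambda_J$. Ranks are lower semicontinuous and determine the segments.
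\end{proof}

In particular, for linear $G'$ there are two components exactly when $1\le d_t\le d_{t-1}$.

\subsection{The operation $S_u$}

\begin{lem}\label{lem:add}
Let $u\in I$ and $\lambda=\lambda^-\oplus\nu^u\oplus\nu^{-u}$. If every element of $J$ is less than $u$, then $S_u(\sigma_{\lambda^-,J})=\sigma_{\lambda,J\cup\{u\}}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:layers}, each segment of $\phi_{\lambda^-,J}$ on $t+\Z$ is symmetric or lies on one side of $0$. Those on the negative side are pairwise unlinked. The parameter $\phi_{\lambda,J\cup\{u\}}$ differs only in layer $d_u$. There a possibly empty segment $[-b,-u-1]$ grows to $[-b,-u]$, and its dual grows likewise. The segments contained in $(-\infty,-u]$ are still pairwise unlinked.

The Langlands classification therefore gives
\[ \sigma_{\lambda^-,J}\into\kappa\times\kappa'\rtimes\sigma_\tp,\qquad\sigma_{\lambda,J\cup\{u\}}\into\kappa^+\times\kappa'\rtimes\sigma_\tp. \]
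Here $\kappa$ and $\kappa^+$ are the irreducible generic representations formed from the segments on $t+\Z$ contained in $(-\infty,-u]$. The factor $\kappa'$ is the product of the other segments of negative exponent, in increasing order of exponent.

Since $-u$ is the largest exponent involved, $\kappa^+\into\nu^{-u}\times\kappa$. Likewise $\kappa\into(\nu^{-u})^n\times\kappa_0$, where $\kappa_0$ is generic and has all exponents below $-u$. So both representations in the statement embed in
\[ (\nu^{-u})^{n+1}\rtimes M,\qquad M=\kappa_0\times\kappa'\rtimes\sigma_\tp. \]
Now $M^\dagger$ is isomorphic to a standard module, since linked segments appear in the right order. So $M$ has irreducible socle. It is $\nu^{-u}$-reduced, by the geometric lemma and Casselman's criterion, since none of its segments has upper end $\nu^{-u}$ or lower end $\nu^u$. Lemma \ref{lem:socle} concludes the proof.
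\end{proof}

\begin{lem}[cf.\ \cite{BH2}]\label{lem:mpgen}
For metaplectic $G'$, the generic representations with infinitesimal parameter $\lambda$ are $\sigma_{\lambda,\emptyset}$ and, if $d_{1/2}\ge1$, $\sigma_{\lambda,\{1/2\}}$.
\end{lem}

\begin{proof}
The first is generic by the properties listed above. For the second, put $\sigma_1=\sigma_{\lambda^-,\emptyset}$, so that $\sigma_{\lambda,\{1/2\}}=S_{1/2}(\sigma_1)$. Write the generic representation $\theta_{1/2}(\sigma_1)$ as $\soc(\tau'\rtimes\pi')$, where $\tau'$ consists of the factors of positive exponent other than $\nu^{1/2}$. By its support, the generic representation $\pi'$ is tempered. So $\sigma'=\Theta_{1/2}(\pi')$ is tempered and generic, and $\sigma_1=\soc(\tau'\rtimes\sigma')$ by Lemma \ref{lem:kudla}(2). As at the end of the proof of Lemma \ref{lem:reduce}, $S_{1/2}(\sigma_1)=\soc(\tau'\rtimes S_{1/2}(\sigma'))$. This is generic by Lemma \ref{lem:mp} and Corollary \ref{cor:normal}. It differs from $\sigma_{\lambda,\emptyset}$ by Lemma \ref{lem:layers}.

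A generic representation is determined by $\lambda$ and by the supercuspidal $\sigma_c$ in its support. In turn, $\sigma_c$ is determined by the restriction of $\theta_{1/2}(\sigma_c)$ to the special orthogonal group \cite{GS}. This restriction is either a generic supercuspidal $\pi_c$ or the generic constituent of $\nu^{1/2}\rtimes\pi_c$. In both cases $\pi_c$ lies in the support of the unique generic representation of $\SO(V^\natural)$ with infinitesimal parameter $\lambda$. So there are at most two possibilities for $\sigma_c$, and only one if $d_{1/2}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The generic representations of $G'$ are the $\sigma_{\lambda,J}$ with $t\notin J$. By Lemma \ref{lem:add}, the representations $S_t(\sigma_1)$ with $\sigma_1$ generic are the $\sigma_{\lambda,J}$ with $t\in J$. The bijection now follows from Theorem \ref{thm:A}, \S\ref{ss:comp} and Howe duality. The L-parameter of the lift is given by Proposition \ref{prop:BH}, whose hypothesis holds by Lemma \ref{lem:nonzero}.
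\end{proof}

\section{Representations of Arthur type}\label{sec:arthur}

We keep the setting of Section \ref{sec:param}. A-parameters are bounded on $W_F$. For $\O_{2k+1}$ they refer to the restriction to $\SO_{2k+1}$.

\subsection{Arthur packets}
Let $\Psi$ be an A-parameter. Let $\Psi^\Delta$ be the tempered L-parameter obtained by restricting $\Psi$ to the diagonal $\SL_2$. We use three facts.
\begin{enumerate}
\item[(a)] The packet of $\Psi$ contains the L-packet associated to $\Psi$ \cite[Proposition 7.4.1]{Ar}.
\item[(b)] Its members have the infinitesimal parameter of $\Psi^\Delta$ \cite{Mo}.
\item[(c)] For a member $\pi$, the number $n_{\nu^x}(\pi)$ is at most the number of summands $1\boxtimes\mathrm{Sym}^{a-1}\boxtimes\mathrm{Sym}^{b-1}$ of $\Psi$ with $a-b=2x$ \cite[Proposition 8.3]{Xu}.
\end{enumerate}
Let $D_i$ be the multiplicity of $\nu^i$ in the infinitesimal parameter of $\pi$. For $u\ge0$, fact (b) shows that $D_u-D_{u+1}$ is the multiplicity of $1\boxtimes\mathrm{Sym}^{2u}$ in $\Psi^\Delta$. Each summand in (c) with $x=-u$ contributes one such copy. Hence
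\begin{equation}\label{eq:xu}
D_u-D_{u+1}\ge0\quad(u\ge0),\qquad D_u-D_{u+1}\ge n_{\nu^{-u}}(\pi)\quad(u>0).
\end{equation}

\subsection{Proof of Theorem \ref{thm:C}}
Let $\phi$ be tempered. By Lemma \ref{lem:layers}, the parameter $\phi\oplus\bigoplus_{u\in J}(\nu^u\oplus\nu^{-u})$ is of the form $\phi_{\lambda,J}$, for any $J\subset I$. By Theorem \ref{thm:B}, each listed A-parameter therefore arises from exactly one quotient. This quotient is of Arthur type by (a).

Conversely, let $\pi=\theta_t(\sigma_{\lambda,J})$ be of Arthur type, with $J$ chosen so that the closure of $\Lambda_J$ is a component. By (b), $\phi_{\lambda,J}$ is tempered away from $t+\Z$. On $t+\Z$ we have $D_i=d_i+1$ for $|i|<t$, and $D_i=d_i$ otherwise.

If $t\notin J$, a general $x$ is injective on $Y_{-t}$, so $d_t\le d_{t-1}$. Together with \eqref{eq:xu}, this shows that $d_i$ is non-increasing for $i\ge0$.

If $t\in J$, then $\sigma_{\lambda,J}$ is not $\nu^{-t}$-reduced, by Lemma \ref{lem:add}. By Lemma \ref{lem:kudla}(1), neither is $\pi$. So \eqref{eq:xu} gives
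\[ d_{t-1}\ge d_t-1\ge d_{t+1}. \]
Hence the multiplicities of $\lambda^-=\lambda-\nu^t-\nu^{-t}$ are non-increasing for $i\ge0$. Moreover $t$ is an isolated vertex of layer $d_t$. By Proposition \ref{prop:BH}, $\pi=\theta_{t+1}(\sigma_{\lambda^-,J\smallsetminus\{t\}})$.

In both cases $\pi=\theta_s(\sigma_{\mu,J'})$, where $s\in\{t,t+1\}$, $J'\subset\{\frac12\}$, and the multiplicities $d_i'$ of $\mu$ are non-increasing for $i\ge0$. If $J'$ is empty, every layer is a symmetric segment. Then $\phi=\phi_{\mu,\emptyset}$ is tempered, and $\pi$ has the L-parameter associated to $\phi\oplus[2s-1]$.

If $J'=\{\frac12\}$, the only non-symmetric segments are $[\frac12,b]$ and its dual, for some $b$. As above, $n_{\nu^{-1/2}}(\pi)\ge1$. If $s=\frac32$, the Langlands data of $\pi$ consist of $[\frac12,b]$, $[\frac12,\frac12]$ and a tempered representation, so $n_{\nu^{-1/2}}(\pi)\ge2$. Now $D_{1/2}-D_{3/2}$ equals $d'_{1/2}-d'_{3/2}$ if $s>\frac32$, and exceeds it by $1$ if $s=\frac32$. In either case \eqref{eq:xu} gives $d'_{1/2}>d'_{3/2}$, that is, $b=\frac12$. So $\pi$ has the L-parameter associated to $\phi\oplus[2]\oplus[2s-1]$ with $\phi$ tempered. \qed

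\subsection{Closing remarks}

\begin{rem}
For $\O_{n-1}\backslash\O_n$, the second family of Theorem \ref{thm:A} consists of the trivial representation alone. In general it contains lifts of non-generic representations at every level $t\ge1$. For example, take $G'=\Sp_4$ and $\lambda=\nu^{t}\oplus\nu^{t-1}\oplus1\oplus\nu^{1-t}\oplus\nu^{-t}$. The big theta lift of the resulting quotient is reducible, since it has a generic constituent and a non-generic irreducible quotient.
\end{rem}

\begin{rem}
For orthogonal $G$, the trivial representation of $H$ has A-parameter $[2t]$ or $[2t]\oplus[1]$. Every parameter in Theorem \ref{thm:C} forms a relevant pair with it, in the sense of \cite{GGP2}. This is the implication from periods to relevance mentioned in the introduction.
\end{rem}

\begin{rem}
We have not treated Archimedean fields or quaternionic dual pairs. Theorem \ref{thm:A} holds for all the groups considered here, but Theorems \ref{thm:B} and \ref{thm:C} are proved only for the families \eqref{eq:table} with $\varrho$ trivial or even.
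\end{rem}

\end{document}
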